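# Shellability of generalized Dowling posets: a complete classification, and an extension to strictly supersolvable posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paolini proved that the Dowling posets $\mathcal D_n(G,S)$ of Bibby and Gadish are EL-shellable, and gave partial results for their subposets $\mathcal P_n(G,S,T)$. We prove that, for $n\ge2$ and $S\neq\varnothing$, the poset $\mathcal P_n(G,S,T)$ is shellable if and only if $T\ne\varnothing$ or $G$ is generated by the stabilizers of the points of $S$. In that case it is EL-shellable after a top element is added. We also determine its homotopy type in all cases. Both results hold for the analogous posets on any connected graph. Finally, we extend Paolini's main theorem to all strictly supersolvable posets.

## 1. Introduction

All posets are finite. If $P$ has a least element $\hat0$, write $\bar P=P\setminus\{\hat0\}$, and let $\hat P$ be $P$ with a new greatest element $\hat1$. Topological statements refer to order complexes. An *EL-labelling* is a labelling of the cover relations such that every closed interval has exactly one maximal chain with strictly increasing labels, and this chain is lexicographically first.

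Let $G$ be a group of order $q$, with identity $e$, acting on a finite set $S$. An element of the Dowling poset $\mathcal D_n(G,S)$ of [BG1] consists of:

- a subset $Z\subseteq[n]$ and a map $z\colon Z\to S$;
- a partition of $[n]\setminus Z$ into *blocks*, where each block $B$ carries a map $b\colon B\to G$ defined up to right multiplication by an element of $G$.

There are two kinds of covers. One may *merge* two blocks $B,B'$, using the map $b\cup b'g$ for some $g\in G$. One may also *colour* a block $B$, moving it into $Z$ with $z(i)=b(i)s$ for some $s\in S$. The rank of an element is $n$ minus its number of blocks.

For a $G$-invariant set $T\subseteq S$, the subposet $\mathcal P_n(G,S,T)$ consists of the elements with $|z^{-1}(O)|\ne1$ for every orbit $O\subseteq S\setminus T$. Thus $\mathcal P_n(G,S,S)=\mathcal D_n(G,S)$.

### Previous results

Delucchi, Girard and Paolini [DGP] treated the cases coming from classical root systems. To my knowledge, the best results on shellability and homotopy type of these posets are those of Paolini [P]:

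1. $\hat{\mathcal D}_n(G,S)$ is EL-shellable, and $\bar{\mathcal D}_n(G,S)$ is homotopy equivalent to a wedge of an explicit number of spheres.
2. $\hat{\mathcal P}_n(G,S,T)$ is EL-shellable if $G$ acts trivially on $S\setminus T$.
3. $\mathcal P_n(G,S,\varnothing)$ is not shellable if $n\ge 2$ and a nontrivial $G$ acts freely on $S\neq\varnothing$.
4. $\bar{\mathcal P}_n(G,S,T)$ is homotopy equivalent to a wedge of spheres if every orbit in $S\setminus T$ is free or a single point.

The other cases were left open, as was a formula for the number of spheres in item 2.

More generally, posets of layers of toric arrangements are Cohen–Macaulay in characteristic zero [DD], but need not be shellable [PP]. Dowling posets belong to the class of strictly supersolvable posets of Bibby and Delucchi. Posets in this class are known to have factoring characteristic polynomials [BD] and to be inductive [PPTV].

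### New results

Let $\Gamma$ be a connected simple graph on $[n]$, with $n\geq2$. Let $\mathbf T=(T_1,\dots,T_n)$ be arbitrary subsets of $S$, not necessarily invariant. Define $P(\Gamma,\mathbf T)\subseteq\mathcal D_n(G,S)$ by two conditions:

- **(i)** every block induces a connected subgraph of $\Gamma$;
- **(ii)** every $i\in Z$ satisfies $z(i)\in T_i$, or has a neighbour $j\in Z$ with $z(j)\in Gz(i)$.

For $\Gamma=K_n$ and all $T_i=T$, this is $\mathcal P_n(G,S,T)$. Let $N\trianglelefteq G$ be the subgroup generated by the stabilizers of the points of $S$, and put $k=[G:N]$.

**Theorem A.** *For $P=P(\Gamma,\mathbf T)$, the following are equivalent.*

1. *$\hat P$ is EL-shellable.*
2. *$\hat P$ is shellable.*
3. *$\hat P$ is Cohen–Macaulay over some field.*
4. *$S=\varnothing$, or some $T_i$ is nonempty, or $N=G$.*

Let $\chi_\Gamma$ denote the chromatic polynomial. For $U\subseteq[n]$, let $\nu(U)$ be the number of maps $z\colon U\to S$ such that $z(i)\notin T_i$ for all $i$, and adjacent vertices go to different orbits. Put

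$$
\alpha=\begin{cases}(-1)^{n-1}k^n\chi_\Gamma(1/k)&\text{if all }T_i\text{ are empty},\\0&\text{otherwise},\end{cases}
$$

$$
\beta=\alpha+(-1)^n\sum_{U\subseteq[n]}\nu(U)\,q^{\,n-|U|}\,\chi_{\Gamma-U}\Big(\frac{1-|S|}{q}\Big).
$$

**Theorem B.** *Let $P=P(\Gamma,\mathbf T)$. If $n\ge3$ or $\alpha=0$, then*

$$\bar P\simeq\bigvee^{\alpha}\mathbb S^{n-2}\ \vee\ \bigvee^{\beta}\mathbb S^{n-1}.$$

*If $n=2$ and $\alpha\neq0$, then $\bar P$ has $k$ components, each homotopy equivalent to a wedge of $\beta/k$ circles.*

For $\mathcal P_n(G,S,T)$, let $e_j$ be the $j$-th elementary symmetric function of the sizes of the orbits in $S\setminus T$. Then $\nu(U)=|U|!\,e_{|U|}$. Hence $\alpha=\prod_{i=1}^{n-1}(ki-1)$ if $T=\varnothing$, and $\alpha=0$ otherwise, while

$$\beta=\alpha+\sum_{j=0}^n(-1)^je_j\frac{n!}{(n-j)!}\prod_{i=0}^{n-j-1}(|S|-1+qi).$$

For example, if $\mathfrak S_3$ acts naturally on three points and $T=\varnothing$, the poset is shellable for every $n\ge2$, although there is no fixed point. If $\mathbb Z_4$ acts transitively on two points, $T=\varnothing$ and $n=3$, we get a wedge of 3 circles and 18 two-spheres. The formula also recovers the toric counts $(n-1)(2n-3)!!$ and $(n^2-3n+3)(2n-5)!!$ of [DGP] for types $B$ and $D$.

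The third theorem goes beyond Dowling posets. Its terminology is recalled in Section 3.

**Theorem C.** *If $D$ is a strictly supersolvable locally geometric poset, then $\hat D$ is EL-shellable. More generally, let $Q_0\subset\dots\subset Q_n=D$ be a TM-chain. Let $E$ be any set of atoms meeting every $Q_j\setminus Q_{j-1}$, and let $P$ be the subposet generated by $E$. Then $\hat P$ is EL-shellable.*

The word "strictly" cannot be omitted (Example 3.1).

**Sources of ideas.** Our labelling modifies Björner's labelling of geometric lattices [B1]. Placing distinguished edges below a common label on the top edges follows [DGP, P]; compare also [Z]. The map $\rho$ in Section 5.3 generalizes Paolini's orbit reduction. The Euler characteristic is found by a standard point count, related to the product formulas in [BG1, BG2].

We use the following standard facts [B1, B2].

- EL-shellable posets are shellable. A pure shellable $d$-dimensional complex is Cohen–Macaulay over every field and is homotopy equivalent to a wedge of $d$-spheres.
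- Order-preserving maps $f\le g$ are homotopic.
- (Quillen) An order-preserving map $f\colon P\to Q$ is a homotopy equivalence if every $f^{-1}(Q_{\le y})$ is contractible.
- (Hall) $\sum_{x\in P}\mu_P(\hat0,x)=-\tilde\chi(\bar P)$, where $\tilde\chi$ is the reduced Euler characteristic.

## 2. A labelling criterion

A poset $D$ with $\hat0$ is *locally geometric* if every $[\hat0,y]$ is a geometric lattice. Write $A(x)$ for the set of atoms below $x$. Given a total order $\prec$ on the atoms, put

$$\lambda(x,y)=\min\big(A(y)\setminus A(x)\big)\qquad(x\lessdot y).$$

The *greedy chain* from $x$ to $y$ repeatedly replaces the current element $u$ by its join, in $[\hat0,y]$, with $\min(A(y)\setminus A(u))$. It is the unique $\lambda$-increasing maximal chain of $[x,y]$. Each of its steps has a strictly smaller label than every alternative step in that interval [B1].

A *level function* on $D$ is a map $\ell$ from the atoms to $[n]$ with the following properties, where $I(x)=\ell(A(x))$.

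- **(L1)** For every cover $x\lessdot y$, we have $I(y)\setminus I(x)=\{j\}$, where $j$ is the least level of an atom in $A(y)\setminus A(x)$. We call $j$ the *level of the cover*.
- **(L2)** If $a$ is an atom and $\ell(a)\notin I(x)$, then exactly one cover of $x$ lies above $a$. We denote it by $x+a$.

By (L1), $\operatorname{rk}x=|I(x)|$.

Fix an induced subposet $P\subseteq D$ containing $\hat0$, a set $J\subseteq[n]$, and an atom $a_j$ of level $j$ for each $j\in J$. A cover $x\lessdot x+a_j$ with $j\in J\setminus I(x)$ is called *special*. An element $x$ is *saturated* if $J\subseteq I(x)$.

**Proposition 2.1.** *Suppose that the following hold.*

- **(H1)** *For all $x\le y$ in $P$, the greedy chain from $x$ to $y$ lies in $P$.*
- **(H2)** *For $j\in J$, every atom preceding $a_j$ has level less than $j$. Moreover, $x+a_j\in P$ whenever $x\in P$ and $j\notin I(x)$.*
- **(H3)** *Every saturated non-maximal $x\in P$ has a cover $\sigma(x)$ that is maximal in $P$, such that every cover $w\lessdot x$ in $P$ with $\lambda(w,x)\prec\lambda(x,\sigma(x))$ is special.*

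*Then $\hat P$ is EL-shellable.*

*Proof.* By (H1), covers in $P$ are covers in $D$. By (H2), maximal elements of $P$ are saturated. Label the covers of $\hat P$ by

$$
\Lambda(x,y)=\begin{cases}
(0,j)&\text{if the cover is special of level }j,\\
(1,0)&\text{if }y=\sigma(x),\\
(2,0)&\text{if }y=\hat1,\\
(3,\lambda(x,y))&\text{otherwise},
\end{cases}
$$

and order the labels lexicographically. Call covers of the last kind *ordinary*.

*Intervals $[x,\hat1]$.* An increasing maximal chain has no ordinary cover. It consists of special covers from $x$ to some $x'$, then possibly $x'\lessdot\sigma(x')$, and then the last edge. In either case $x'$ is saturated. So the special covers use all levels of $J\setminus I(x)$, in increasing order.

This determines the chain, and the chain exists by (H2) and (H3). Each step has the strictly smallest available label, so the chain is lexicographically first.

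*Intervals $[x,y]$ with $y\in P$.* Put

$$K=\{j\in J\setminus I(x): a_j\le y\}.$$

Every special cover inside $[x,y]$ has its level in $K$. Conversely, let $u\in[x,y]$ and $j\in K\setminus I(u)$. The join of $u$ and $a_j$ in $[\hat0,y]$ covers $u$, so it equals $u+a_j$. In particular $u+a_j\le y$.

Let $\gamma$ be the chain that first takes the special covers with levels in $K$, in increasing order, reaching an element $x'$, and then follows the greedy chain from $x'$ to $y$. It lies in $P$.

The greedy part has no special cover, because $K\subseteq I(x')$. A cover $u\lessdot\sigma(u)$ can occur only as its last edge, and then (H3) forces this to be its only edge. Hence $\gamma$ is increasing.

Each step of $\gamma$ has the strictly smallest available label. This is clear before $x'$. From an element $u\geq x'$, no special cover is available. If $\sigma(u)$ is defined and lies below $y$, then $\sigma(u)=y$ and there is only one possible step. Otherwise all available covers are ordinary, and the greedy one has the smallest label. So $\gamma$ is lexicographically first.

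Now take any increasing maximal chain of $[x,y]$. It starts with special covers, reaching some $x''$. The rest is either a single cover $x''\lessdot\sigma(x'')$ or a possibly empty $\lambda$-increasing sequence of ordinary covers. In both cases the rest is the greedy chain from $x''$ to $y$, and it has no special cover.

Suppose there is $j\in K\setminus I(x'')$. Let $u\lessdot v$ be the first edge of this greedy chain with $a_j\le v$. All its earlier edges have $\lambda$-label preceding $a_j$. By (H2) and (L1), they have level less than $j$. Thus $j\notin I(u)$, and $v=u+a_j$ is a special cover, a contradiction.

So the initial special covers use all of $K$, and the chain is $\gamma$. ∎

## 3. Strictly supersolvable posets

We recall the definitions of [BD]; see also [PPTV, §2.1]. An order ideal is *join-closed* if it contains all minimal upper bounds of each of its subsets. It is *pure* if its maximal elements have equal rank. A *TM-ideal* of a locally geometric poset $D$ is a pure, join-closed order ideal $Q$ such that:

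- each $y\in Q$ and each atom $a\notin Q$ have exactly one minimal upper bound;
- for each maximal $x\in D$, some maximal element of $Q$ is a modular element of $[\hat0,x]$.

The poset $D$ is *strictly supersolvable* if it has a *TM-chain* $\{\hat0\}=Q_0\subset\dots\subset Q_n=D$. This means that $Q_j$ has rank $j$ and $Q_{j-1}$ is a TM-ideal of $Q_j$. Replacing "exactly one" by "at least one" defines *supersolvable* posets. The subposet *generated* by a set $E$ of atoms consists of the minimal upper bounds of subsets of $E$.

*Proof of Theorem C.* Each $Q_j$ is a join-closed ideal of $D$. Give level $j$ to the atoms in $Q_j\setminus Q_{j-1}$. We show that this is a level function.

For $x\in D$, let $x_j$ be the largest element of $Q_j$ below $x$. It exists because $Q_j$ is join-closed. Choose a maximal element $u\ge x_j$ of $Q_j$, and a modular element $w$ of $[\hat0,u]$ that is maximal in $Q_{j-1}$. In $[\hat0,u]$ we have

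$$\operatorname{rk}x_{j-1}\ge\operatorname{rk}(x_j\wedge w)=\operatorname{rk}x_j+(j-1)-\operatorname{rk}(x_j\vee w)\ge\operatorname{rk}x_j-1.$$

Since $[\hat0,x]$ is atomistic, $x_j\ne x_{j-1}$ exactly when $j\in I(x)$. Therefore

$$\operatorname{rk}x_j=|I(x)\cap[j]|.\tag{1}$$

If $x\lessdot y$, then (1) shows that $I(y)\setminus I(x)$ is a singleton $\{j\}$ and that $x_{j-1}=y_{j-1}$. This proves (L1).

Next, any set $R$ of atoms with distinct levels has a least upper bound $\bigvee R$. To see this, add the atoms in increasing order of level. When an atom of level $j$ is added, the previous least upper bound lies in $Q_{j-1}$. The two have a unique minimal upper bound in $Q_j$, and hence in $D$.

The rank of $\bigvee R$ is at most $|R|$ by semimodularity, and at least $|R|$ by (1). Given $x$, choose $R\subseteq A(x)$ with one atom of each level in $I(x)$. Comparing ranks gives $x=\bigvee R$. If $\ell(a)\notin I(x)$, then $\bigvee(R\cup\{a\})$ is the least upper bound of $x$ and $a$, and it covers $x$. This proves (L2).

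Now order the atoms by listing $E$ first, in weakly increasing order of level. Let $J=[n]$, and let $a_j\in E$ be the first atom of level $j$. Then (H2) holds.

Every $y\in P$ is the join in $[\hat0,y]$ of $A(y)\cap E$. So a greedy chain ending at $y$ only uses atoms of $E$, which gives (H1). Saturated elements have rank $n$ and are maximal, so (H3) is vacuous. Proposition 2.1 applies. ∎

**Example 3.1.** Consider the hypersurfaces $x=1$, $xy^2=1$ and $xz^2=1$ in $(\mathbb C^*)^3$. Let $D$ be the poset of connected components of their intersections, ordered by reverse inclusion. Any two hypersurfaces meet in two components, and all three meet in four points.

All lower intervals of $D$ are Boolean. The ideals generated by the first hypersurface and by the first two show that $D$ is supersolvable. However, $\bar D$ is the face poset of the boundary of the octahedron modulo the antipodal map. Its order complex is $\mathbb{RP}^2$, so it is not shellable. Torsion was used to obstruct shellability of such posets in [PP].

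## 4. Proof of (4) ⇒ (1) ⇒ (2) ⇒ (3) in Theorem A

From now on $D=\mathcal D_n(G,S)$ and $P=P(\Gamma,\mathbf T)$. The poset $D$ is locally geometric by [BG1, Theorem A].

### 4.1. Atoms and levels

The atoms of $D$ are of two kinds.

- For $i\neq j$ and $g\in G$ there is a merging atom $m(i,j,g)=m(j,i,g^{-1})$. It lies below $x$ exactly when either $i,j$ share a block and $b(j)=g\,b(i)$, or $i,j\in Z$ and $z(j)=g\,z(i)$.
- For $i\in[n]$ and $s\in S$ there is a colouring atom $c(i,s)$. It lies below $x$ exactly when $i\in Z$ and $z(i)=s$.

Let the level of an atom be the largest index it involves. Then

$$I(x)=[n]\setminus\{\min B: B\text{ is a block of }x\}.$$

Merging $B$ and $B'$ creates only atoms with one index in each block, and their least level is $\max(\min B,\min B')$. Colouring $B$ creates only atoms involving an index of $B$, and their least level is $\min B$. So (L1) holds.

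An atom of level $\min B$ prescribes either a unique colouring of $B$ or a unique merge of $B$ with another block. So (L2) holds.

The set of atoms of $D$ lying in $P$ is

$$E=\{m(i,j,g): ij\text{ is an edge of }\Gamma,\ g\in G\}\cup\{c(i,s):s\in T_i\}.$$

Condition (ii) says that every $i\in Z$ is involved in an atom of $E\cap A(x)$.

**Lemma 4.1.** *Let $x\in P$ and $x\lessdot x'$ in $D$. Then $x'\in P$ in each of the following cases:*

- **(a)** *the cover colours a block with at least two elements;*
- **(b)** *$A(x')\setminus A(x)$ meets $E$.*

*Proof.* In case (a), the block is connected and its new colours lie in one orbit, so (ii) holds. In case (b), if the cover is a merge, the new atom of $E$ supplies an edge between the two blocks, so (i) holds. If the cover colours a singleton $\{i\}$, that atom involves $i$, so (ii) holds. All other covers fall under (a). ∎

**Lemma 4.2.** *Order the atoms so that $E$ comes first, then the remaining colouring atoms, and then the remaining merging atoms. Then (H1) holds.*

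*Proof.* Let $u<y$ be in $P$. We show that the first greedy step from $u$ to $y$ stays in $P$. If $A(y)\setminus A(u)$ meets $E$, use Lemma 4.1(b).

Otherwise, by (i), every block of $y$ is already a block of $u$. Hence some block of $u$ is coloured in $y$, and the least atom of $A(y)\setminus A(u)$ is a colouring atom $c(i,s)$. The greedy step colours the block $B\ni i$ of $u$.

By (ii), some atom of $E\cap A(y)$ involves $i$. This atom lies below $u$, so $|B|\ge2$. Now use Lemma 4.1(a). ∎

In particular, $P$ inherits the rank function of $D$. If $S=\varnothing$, any element with at least two blocks admits a merge along an edge of $\Gamma$. So $P$ is pure of rank $n-1$.

If $S\ne\varnothing$, no element with a block is maximal. Indeed, a block of size at least two can be coloured. A singleton block can be merged with the block of a neighbour, or given the colour of a neighbour. So $P$ is pure of rank $n$.

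This gives (1) ⇒ (2) ⇒ (3).

### 4.2. An order on the group

Join distinct $g,g'\in G$ by an edge if $gs=g's$ for some $s\in S$. The components of this graph are the cosets of $N$. Choose coset representatives $g_1=e,g_2,\dots,g_k$. List the remaining elements as $g_{k+1},\dots,g_q$, in weakly increasing order of distance from the representatives. Put

$$S_l=\{s\in S: g_ls=g_{l'}s\text{ for some }l'<l\}.$$

By construction,

$$S_l\neq\varnothing\iff l>k.\tag{2}$$

### 4.3. Proof of (4) ⇒ (1)

Renumber the vertices so that each $j\ge2$ has a neighbour $p(j)<j$. If some $T_i$ is nonempty, arrange also that $T_1\neq\varnothing$.

Order the atoms as in Lemma 4.2, listing $E$ in weakly increasing order of level. Within level $j\geq2$ of $E$, begin with

$$m(p(j),j,g_1)\prec m(p(j),j,g_2)\prec\dots\prec m(p(j),j,g_q).$$

Let $J=[n]$ if $T_1\ne\varnothing$, and $J=\{2,\dots,n\}$ otherwise. For $j\in J$, let $a_j$ be the first atom of level $j$. Thus $a_j=m(p(j),j,e)$ for $j\ge2$.

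Lemmas 4.1 and 4.2 give (H1) and (H2). If $T_1\ne\varnothing$ or $S=\varnothing$, saturated elements are maximal and (H3) is vacuous.

It remains to verify (H3) when all $T_i$ are empty, $S\ne\varnothing$ and $k=1$. A saturated non-maximal $x\in P$ has exactly one block $B$, with $1\in B$, and $I(x)=J$.

Let $r\geq2$ be the least index with $a_r\not\le x$, and put $r=n+1$ if there is none. By induction along the edges $p(j)j$, we have $[r-1]\subseteq B$. We obtain $\sigma(x)$ by colouring $B$, as follows.

- **Case $r=n+1$.** Then $B=[n]$. Colour it arbitrarily.
- **Case $r\in Z$.** Colour $B$ so that $p(r)$ receives the colour $z(r)$. Then $a_r\in A(\sigma(x))\setminus A(x)$, so $\lambda(x,\sigma(x))\preceq a_r$.
- **Case $r\in B$.** There is a unique $l$ with $m(p(r),r,g_l)\le x$, and $l>1=k$. By (2), there are $s\in S$ and $l'<l$ with $g_ls=g_{l'}s$. Colour $B$ so that $p(r)$ receives $s$. Then $m(p(r),r,g_{l'})\in A(\sigma(x))\setminus A(x)$, so $\lambda(x,\sigma(x))\preceq m(p(r),r,g_{l'})$.

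In every case $\sigma(x)$ is maximal, and it lies in $P$ by Lemma 4.1. Moreover:

> Every atom of $A(x)$ preceding $\lambda(x,\sigma(x))$ has level less than $r$.

This is trivial in the first case and follows from (H2) in the second. In the third case, an atom of level at least $r$ preceding $m(p(r),r,g_{l'})$ has the form $m(p(r),r,g_{l''})$ with $l''<l$. Such an atom does not lie below $x$.

Now let $w\lessdot x$ have level $j$ and satisfy $\lambda(w,x)\prec\lambda(x,\sigma(x))$. By (L1) and the statement above, $j<r$. Also $j\in I(x)=J$, so $a_j\le x$ by the choice of $r$. Since $j\notin I(w)$, we get $x=w+a_j$, and the cover is special.

This proves (H3), and Proposition 2.1 gives (1). ∎

## 5. The homotopy type

Let $F(\Gamma,\mathbf T)$ be the set of elements of $D$ lying above at least one atom of $E$. It contains $\bar P$.

For $x\in D$, let $f(x)$ be the join of $A(x)\cap E$ in $[\hat0,x]$. The map $f$ is order-preserving, and $f(x)\le x$. Repeated use of Lemma 4.1(b) gives $f(x)\in P$. So $f$ provides a homotopy inverse to the inclusion of $\bar P$ in $F(\Gamma,\mathbf T)$:

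$$\bar P\simeq F(\Gamma,\mathbf T).\tag{3}$$

### 5.1. The Euler characteristic

**Lemma 5.1.** $\tilde\chi(\bar P)=(-1)^{n-2}\alpha+(-1)^{n-1}\beta$.

*Proof.* Let $X=S\sqcup(G\times[M])$ be $S$ with $M$ free orbits added, and put $t=|X|=|S|+qM$.

Each $v\in X^n$ defines an element $y(v)\in D$. Its set $Z$ is $\{i:v_i\in S\}$, coloured by $v$. The other indices are grouped into blocks according to the orbit containing $v_i$, and $b(i)$ is the $G$-coordinate of $v_i$.

For $x\in D$, the relation $x\le y(v)$ prescribes $v$ on the set $Z$ of $x$ and leaves one free choice in $X$ for each block of $x$. So it holds for exactly $t^{n-\operatorname{rk}x}$ points $v$. Consequently

$$\varphi(t):=\sum_{x\in P}\mu_P(\hat0,x)\,t^{n-\operatorname{rk}x}=\sum_{v\in X^n}\ \sum_{x\in P,\ x\le y(v)}\mu_P(\hat0,x).$$

If no atom of $E$ lies below $y=y(v)$, the inner sum is $1$. Otherwise $\bar P\cap D_{\le y}$ is contractible, via $x\ge f(x)\le f(y)$, and the inner sum is $0$ by Hall's formula.

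Thus $\varphi(t)$ counts the $v$ such that $v_i\notin T_i$ for all $i$, and adjacent vertices go to different orbits. Sorting these by $U=\{i:v_i\in S\}$ gives

$$\varphi(t)=\sum_{U\subseteq[n]}\nu(U)\,q^{n-|U|}\chi_{\Gamma-U}\Big(\frac{t-|S|}q\Big).$$

This holds for infinitely many $t$, so it is a polynomial identity. The lemma follows from $\tilde\chi(\bar P)=-\varphi(1)$. ∎

If $S=\varnothing$ or some $T_i\neq\varnothing$, Section 4 shows that $\bar P$ is homotopy equivalent to a wedge of spheres, of dimension $n-2$ or $n-1$ respectively. In the first case $k=q$ and $\beta=0$. In the second case $\alpha=0$. So Lemma 5.1 proves Theorem B in these cases.

**From now on $S\ne\varnothing$ and all $T_i$ are empty.** We write $F(\Gamma)$ and $\alpha(\Gamma)$ to show the dependence on the graph.

If $n=2$, then $\bar P$ is one-dimensional. Distinct atoms $m(1,2,g)$ and $m(1,2,g')$ have a common upper bound exactly when $gs=g's$ for some $s$. So there are $k=\alpha+1$ components. The action of $G$ on the second coordinate permutes them transitively. Lemma 5.1 now proves Theorem B for $n=2$.

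### 5.2. A small cell structure

Say that a space has *type $(d,a)$* if it is homotopy equivalent to a finite CW complex consisting of a base vertex, $a$ further cells of dimension $d$, and some cells of dimension $d+1$. A wedge of $(d+1)$-spheres has type $(d,0)$. We use the following observation.

> **(∗)** Let $d\ge1$. If $X$ has type $(d,a)$ and $U$ has type $(d-1,a')$, then the mapping cone of any map $U\to X$ has type $(d,a+a')$.

Indeed, pass to the CW models, make the map cellular, and take the reduced mapping cone. It adds one $(i+1)$-cell to $X$ for each $i$-cell of $U$ other than the base vertex.

The formula for the chromatic polynomial of a tree, and deletion–contraction, give

$$
\alpha(\Gamma)=\begin{cases}(k-1)^{n-1}&\text{if $\Gamma$ is a tree},\\ \alpha(\Gamma\setminus\varepsilon)+k\,\alpha(\Gamma/\varepsilon)&\text{if the edge $\varepsilon$ lies on a cycle}.\end{cases}\tag{4}
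$$

Parallel edges are identified after contraction.

**Lemma 5.2.** *$F(\Gamma)$ has type $(n-2,\alpha(\Gamma))$.*

*Proof.* We use induction on the number of edges. The case $n=2$ was treated above, so let $n\ge3$. If $\Gamma$ has a cycle, choose an edge $\varepsilon=ij$ on it. Otherwise choose $\varepsilon=ij$ with $j$ a leaf.

Let $F_0$ be the set of elements of $D$ above some atom of $E$ belonging to an edge other than $\varepsilon$. For $1\le l\le q$, put

$$C_l=D_{\ge m(i,j,g_l)},\qquad F_l=F_{l-1}\cup C_l,\qquad U_l=F_{l-1}\cap C_l.$$

Then $F_q=F(\Gamma)$. These sets are upward closed, so the same union and intersection formulas hold for their order complexes. Since $C_l$ is contractible, $F_l$ is homotopy equivalent to the mapping cone of $U_l\hookrightarrow F_{l-1}$.

Let $D'$ be the Dowling poset on $[n]\setminus\{j\}$, and let $\delta\colon D\to D'$ delete the index $j$. This map is order-preserving and restricts to an isomorphism $C_l\to D'$. For $x\in C_l$ we have the following.

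- An atom not involving $j$ lies below $x$ if and only if it lies below $\delta(x)$.
- For $v\ne i,j$, we have $m(v,j,h)\le x$ if and only if $m(v,i,g_l^{-1}h)\le\delta(x)$.
- We have $m(i,j,g_{l'})\le x$ for some $l'<l$ if and only if $c(i,s)\le\delta(x)$ for some $s\in S_l$.

Therefore $\delta$ identifies $U_l$ with $F(\Gamma/\varepsilon,\mathbf T')$, where $T'_i=S_l$ and all other $T'_v$ are empty.

For $l\le k$, (2) and the induction hypothesis show that $U_l$ has type $(n-3,\alpha(\Gamma/\varepsilon))$. For $l>k$, we have $T_i'\ne\varnothing$. By Section 4 and (3), $U_l$ is then homotopy equivalent to a wedge of $(n-2)$-spheres, so it has type $(n-3,0)$.

If $\varepsilon$ lies on a cycle, then $F_0=F(\Gamma\setminus\varepsilon)$ has type $(n-2,\alpha(\Gamma\setminus\varepsilon))$ by induction. Apply (∗) for $l=1,\dots,q$ and use (4).

If $\Gamma$ is a tree and $j$ is a leaf, then $F_0=\delta^{-1}(F(\Gamma/\varepsilon))$. Let $\iota\colon D'\to D$ add $\{j\}$ as a block. Since $\delta\iota=\mathrm{id}$ and $\iota\delta\le\mathrm{id}$, the map $\delta\colon F_0\to F(\Gamma/\varepsilon)$ is a homotopy equivalence. Its restriction to $U_1$ is an isomorphism. Hence $U_1\hookrightarrow F_0$ is a homotopy equivalence, and $F_1$ is contractible.

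Applying (∗) for $l=2,\dots,q$ shows that $F_q$ has type $(n-2,(k-1)\alpha(\Gamma/\varepsilon))$. This agrees with (4). ∎

### 5.3. The attaching maps are trivial

Put $H=G/N$. Let $F_H\subseteq\mathcal D_n(H,\varnothing)$ be defined like $F(\Gamma)$, with $(H,\varnothing)$ in place of $(G,S)$. By (3) and the case $S=\varnothing$ of Theorem B,

$$F_H\simeq\bigvee^{\alpha(\Gamma)}\mathbb S^{n-2}.\tag{5}$$

**Lemma 5.3.** *There is a map $\rho\colon F(\Gamma)\to F_H$ that has a right homotopy inverse.*

*Proof.* All stabilizers lie in $N$. So for each orbit $O\subseteq S$ we can choose a $G$-equivariant map $\phi_O\colon O\to H$.

Define $\rho\colon D\to\mathcal D_n(H,\varnothing)$ as follows. Reduce the map on each block modulo $N$. Turn each nonempty set $z^{-1}(O)$ into a block with the map $\phi_O\circ z$.

A merge is sent to a merge. Since $\phi_O(b(i)s)=b(i)\phi_O(s)$, a colouring step is sent to an equality or a merge. So $\rho$ is order-preserving. It sends $m(i,j,g)$ to $m(i,j,gN)$, and therefore maps $F(\Gamma)$ to $F_H$.

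Order the edges of $\Gamma$. A *broken circuit* is a cycle with its least edge removed. Let $\mathcal B$ be the poset of nonempty edge sets containing no broken circuit, with each edge labelled by an element of $H$, ordered by inclusion of labelled sets. These edge sets are forests.

A labelled forest determines an element of $F_H$. Its blocks are the components of the forest on $[n]$, with $b(j)=h\,b(i)$ whenever the edge $ij$, $i<j$, has label $h$. This defines an order-preserving map $\kappa\colon\mathcal B\to F_H$.

Lifting all labels by a fixed set-theoretic section $H\to G$ defines, in the same way, an order-preserving map $\tilde\kappa\colon\mathcal B\to F(\Gamma)$. We have $\rho\tilde\kappa=\kappa$, so it suffices to show that $\kappa$ is a homotopy equivalence.

For $w\in F_H$, let $\Gamma_w$ be the nonempty set of edges of $\Gamma$ with both ends in one block of $w$. Each such edge has exactly one label compatible with $w$. So $\{R\in\mathcal B:\kappa(R)\le w\}$ is the face poset of the complex of subsets of $\Gamma_w$ containing no broken circuit.

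If a broken circuit lies in $\Gamma_w$, then so does its missing edge. Hence no broken circuit inside $\Gamma_w$ contains the least edge of $\Gamma_w$. The complex is therefore a cone with that edge as apex, and Quillen's lemma applies. ∎

*End of the proof of Theorem B.* Let $n\ge3$. By Lemma 5.2, $F(\Gamma)$ is homotopy equivalent to a complex $Y$ obtained by attaching $(n-1)$-cells to $W=\bigvee^{\alpha}\mathbb S^{n-2}$. Consider

$$\pi_{n-2}(W)\longrightarrow\pi_{n-2}(Y)\xrightarrow{\ \rho_*\ }\pi_{n-2}(F_H).$$

The first map is onto by cellular approximation, and the second is onto by Lemma 5.3. By (5), the two outer groups are both free of rank $\alpha$ if $n=3$, and both free abelian of rank $\alpha$ if $n\geq4$.

A surjective endomorphism of a finitely generated free or free abelian group is injective. So the composite is injective, and hence so is the first map.

The attaching map of each $(n-1)$-cell is null-homotopic in $Y$, and therefore already in $W$. Thus $Y$ is homotopy equivalent to the wedge of $W$ with some $(n-1)$-spheres. By (3) and Lemma 5.1, their number is $\beta$. ∎

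*End of the proof of Theorem A.* It remains to show that condition 3 implies condition 4. If condition 4 fails, then $S\ne\varnothing$, all $T_i$ are empty, and $k\ge2$. The recursion (4) gives $\alpha\ge(k-1)^{n-1}>0$.

By Theorem B, $\tilde H_{n-2}(\bar P)$ is nonzero over every field. But $\bar P$ is the open interval $(\hat0,\hat1)$ of $\hat P$, and it has dimension $n-1$. So $\hat P$ is not Cohen–Macaulay over any field. ∎
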